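\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[text={460pt,620pt},centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title[Gradient regularity by a two-point maximum principle]{Gradient regularity for quasi-linear parabolic equations by a two-point maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Attouchi's theorem that viscosity solutions of degenerate parabolic equations of $p$-Laplacian type, with a bounded continuous source, have a H\"older continuous gradient. The proof rests on one doubling of variables with an explicit barrier, and the only result quoted is the Crandall--Ishii lemma. In particular, we use neither the regularity of the homogeneous equation nor any Harnack inequality. We also correct the dependence on the size of the solution in the estimates in time.
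\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec1}

This paper concerns the interior regularity of viscosity solutions of
\begin{equation}\label{eq}
\partial_tu-|Du|^\gamma\left[\Delta u+(p-2)\left\langle D^2u\frac{Du}{|Du|},\frac{Du}{|Du|}\right\rangle\right]=f\quad\text{in }Q_1,
\end{equation}
with $0\le\gamma<\infty$, $1<p<\infty$ and $f$ bounded and continuous.

For $\gamma=p-2$ this is the parabolic $p$-Laplace equation, for which the H\"older continuity of $Du$ goes back to DiBenedetto and Friedman \cite{DF}. For $\gamma=0$ it was proved by Jin and Silvestre \cite{JS} when $f=0$, and by Attouchi and Parviainen \cite{AP} with a source. Imbert, Jin and Silvestre \cite{IJS} treated all $\gamma>-1$ when $f=0$. Attouchi \cite{A} then obtained the result for \eqref{eq}, and Attouchi and Ruosteenoja \cite{AR} covered the range $-1<\gamma<0$, which we do not consider.

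The proof in \cite{A} combines four applications of the Ishii--Lions method \cite{IL} with a compactness argument and two regularity theorems. One is the gradient H\"older estimate for uniformly parabolic quasi-linear equations. The other is the theorem of \cite{IJS}, whose proof regularizes and differentiates the equation, and uses the Krylov--Safonov weak Harnack inequality and the small perturbation theorem of \cite{W}. The later proofs known to us, for this and related equations, keep the scheme of \cite{A}; see \cite{AR,BSS,WZJ}.

We replace all of these ingredients by a single two-point estimate, Lemma \ref{key}. Roughly, it says that if a $1$-Lipschitz solution has a chord of slope very close to $1$, however short, then slightly earlier it had a \emph{long} chord of slope close to $1$, with nearly the same midpoint. A $1$-Lipschitz function is almost affine near the middle of such a long chord, because its graph lies between two cones. The same two-point estimate then turns this flatness into a gradient bound. Hence, if $|Du-l|\le\lambda$ in a cylinder, where $l=0$ or $|l|\ge2\lambda$, one of the following holds in a smaller cylinder.
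\begin{itemize}
\item \textbf{First alternative.} No chord is steep, and $|Du-l|\le(1-\delta)\lambda$.
\item \textbf{Second alternative.} Some chord is steep, and $|Du-l-\lambda e|\le\lambda/2$ for a unit vector $e$.
\end{itemize}
The condition ``$l=0$ or $|l|\ge2\lambda$'' is preserved in both cases. The iteration therefore never stops, and no separate theory is needed where the equation is non-degenerate. We obtain the following theorem.

\begin{theorem}\label{main}
Let $0\le\gamma<\infty$ and $1<p<\infty$. There is $\alpha=\alpha(p,n,\gamma)\in(0,\frac1{1+\gamma})$ with the following property. Let $u$ be a bounded viscosity solution of \eqref{eq}, with $f$ bounded and continuous, and put
\[
M:=1+\norm{u}_{L^\infty(Q_1)}+\norm{f}_{L^\infty(Q_1)}^{1/(1+\gamma)}.
\]
Then $Du$ exists everywhere in $Q_1$. For $0<R<1$ and $(x,t),(y,s)\in Q_R$ we have $|Du(x,t)|\le CM$ and
\begin{align}
|Du(x,t)-Du(y,s)|&\le CM\left(|x-y|^\alpha+(M^\gamma|t-s|)^{\frac\alpha2}\right),\label{est1}\\
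|u(x,t)-u(x,s)|&\le CM\,(M^\gamma|t-s|)^{\frac{1+\alpha}2},\label{est2}
\end{align}
where $C=C(p,n,\gamma,R)$.
\end{theorem}

This is \cite[Theorem 1.1]{A}, with one necessary correction. In the arXiv version of \cite{A}, both estimates are stated with the constant $C(1+\norm u_\infty+\norm f_\infty)$ and without the factor $M^\gamma$. Since
\[
M^{1+\gamma\beta}\le C\bigl(1+\norm u_\infty^{1+\gamma\beta}+\norm f_\infty\bigr)\quad\text{for }0\le\beta\le1,
\]
Theorem \ref{main} gives exactly that form for increments in space, and also for increments in time if $\gamma=0$ or $\norm u_\infty\le1$. For $\gamma>0$ and large $\norm u_\infty$, linear dependence on $\norm u_\infty$ is false for increments in time, and the powers of $\norm u_\infty$ obtained here are optimal; see Remark \ref{sharp}.

Several of the ideas we use come from earlier work. Alternatives in intrinsic cylinders go back to \cite{DF}. The dichotomy between a drop of the gradient bound and closeness to a plane of maximal slope is that of \cite{JS,IJS}, where it is proved by measure estimates. The Ishii--Lions method was applied to deviations from planes in \cite{IS}. It was used to pass from flatness to a gradient bound in \cite{A,AR}, and by Giovagnoli, Jesus and Silvestre \cite{GJS1,GJS2} for the fractional $p$-Laplacian. Corollary \ref{flat} is a statement of that kind. The argument with two cones is familiar from the study of infinity harmonic functions \cite{CE}. The barrier in Section \ref{sec6} is modelled on Hopf's, and the splitting of the diffusion matrix there comes from coupling by reflection \cite{LR,PW}. What we believe to be new is that a two-point estimate yields the dichotomy itself, and that one iteration then covers both the degenerate and the non-degenerate regime.

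Section \ref{sec2} contains the definitions and the scaling. In Section \ref{sec3} we state the two-point estimate and deduce the Lipschitz bounds. The alternatives are established in Section \ref{sec4} and iterated in Section \ref{sec5}. The two-point estimate is proved in Section \ref{sec6}, using only Section \ref{sec2}.

\section{Preliminaries and notations}\label{sec2}

\noindent\textbf{Notations.} We write $Q_r(x_0,t_0)=B_r(x_0)\times(t_0-r^2,t_0]$ and $Q_r=Q_r(0,0)$. The Lipschitz constant in space is
\[
\Lip(w;Q):=\sup\left\{\frac{w(x,t)-w(y,t)}{|x-y|}:\ (x,t),(y,t)\in Q,\ x\ne y\right\}.
\]
A constant is \emph{universal} if it depends only on $p,n,\gamma$. For $\xi\ne0$ let
\[
A(\xi):=|\xi|^\gamma\left(I+(p-2)\frac{\xi\otimes\xi}{|\xi|^2}\right).
\]
This matrix is positive definite and smooth in $\xi$, and $\tr A(\xi)=(n+p-2)|\xi|^\gamma$.

\medskip
\noindent\textbf{Definition of solutions.} As in \cite{A}, we use the definition of Demengel \cite{D}. We never test the equation at the final time of a cylinder.

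\begin{definition}\label{def}
A continuous function $u$ is a subsolution of \eqref{eq} if the following hold at every interior point $(x_0,t_0)$.
\begin{itemize}
\item[(i)] If $\vp\in C^2$, $u-\vp$ has a local maximum at $(x_0,t_0)$, and $D\vp\ne0$ there, then $\partial_t\vp\le\tr(A(D\vp)D^2\vp)+f$ at that point.
\item[(ii)] Let $J$ be an open interval centered at $t_0$ and let $\psi\in C^2(J)$. If $u(x_0,\cdot)-\psi$ attains its maximum over $J$ at $t_0$, and $\sup_J(u(x,\cdot)-\psi)$ is constant for $x$ near $x_0$, then $\psi'(t_0)\le f(x_0,t_0)$.
\end{itemize}
It is a solution if, in addition, $-u$ is a subsolution with source $-f$.
\end{definition}

Condition (ii) enters only through the following standard observation.

\begin{lemma}\label{zero}
Let $u$ be a subsolution, let $\vp\in C^2$, and let $u-\vp$ have a local maximum at an interior point $(x_0,t_0)$ where $D^2\vp\le KI$, $K\ge0$. Then, at that point,
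\[
\partial_t\vp\le(n+p-2)K\max\{1,|D\vp|\}^\gamma+f.
\]
\end{lemma}

\begin{proof}
By (i) we may assume $D\vp(x_0,t_0)=0$. Let $K'>K$. Taylor's formula gives a quadratic polynomial $\psi$, with $\psi'(t_0)=\partial_t\vp(x_0,t_0)$, such that for $y=x_0$ the function
\[
u(x,t)-\tfrac{K'}2|x-y|^2-\psi(t)
\]
has a strict maximum at $(x_0,t_0)$ on a small compact neighborhood $\overline B\times\overline J$. For other $y$ let $(x_y,t_y)$ be a maximum point; it tends to $(x_0,t_0)$ as $y\to x_0$. If $x_y\ne y$ along a sequence $y\to x_0$, then (i) gives $\psi'(t_0)\le(n+p-2)K'+f(x_0,t_0)$ in the limit. Otherwise $m(x):=\max_{\overline J}(u(x,\cdot)-\psi)$ satisfies $m(x)-m(y)\le\frac{K'}2|x-y|^2$ for all $x,y$ near $x_0$. Then $m$ is constant near $x_0$, and (ii) gives the same inequality. Let $K'\to K$.
\end{proof}

\noindent\textbf{Normalization and scaling.} For $q\in\R^n$ we consider the equation for deviations from planes
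\begin{equation}\label{dev}
\partial_tw-\tr(A_q(Dw)D^2w)=g,\qquad A_q(\xi):=A\left(\frac{q+\xi}{1+|q|}\right).
\end{equation}
We call $w$ a \emph{solution with slope $q$ and source $g$} if $(w+q\cdot x)/(1+|q|)$ solves \eqref{eq} with source $g/(1+|q|)$. For $q=0$ this is \eqref{eq} itself. Let $\rho,\lambda>0$ and $e\in\R^n$. Since $A$ is homogeneous of degree $\gamma$, the function
\begin{equation}\label{scale}
\tilde w(x,t):=\frac{w(\rho x,\kappa\rho^2t)-\rho\,e\cdot x}{\rho\lambda},\qquad\kappa:=\left(\frac{1+|q|}{\lambda+|q+e|}\right)^\gamma,
\end{equation}
is then a solution with slope $\tilde q=(q+e)/\lambda$ and source $\tilde g(x,t)=\rho\kappa\lambda^{-1}g(\rho x,\kappa\rho^2t)$.

A slope $q$ is \emph{admissible} if $q=0$ or $|q|\ge2$. For such $q$, the inequalities $\frac12\le|\xi|\le\frac32$ imply $\frac16\le|q+\xi|/(1+|q|)\le\frac32$. Hence there are universal constants $c\in(0,1)$ and $C$ such that
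\begin{equation}\label{ell}
2cI\le A_q(\xi_i)\le CI,\qquad\norm{A_q(\xi_1)-A_q(\xi_2)}\le C|\xi_1-\xi_2|
\end{equation}
whenever $q$ is admissible and $|\xi_1|,|\xi_2|\in[\frac12,\frac32]$.

\medskip
\noindent\textbf{A known result.} We quote the parabolic Crandall--Ishii lemma \cite[Theorem 8.3]{CIL}, in the form it takes for \eqref{dev}. The one-sided bound on time derivatives assumed in that theorem holds for $w$ and $-w$ by Lemma \ref{zero}.

\begin{lemma}\label{CI}
Let $w$ be a solution with slope $q$ and source $g$. Suppose that
\[
w(x,t)-w(y,t)-\Phi(x,y,t)
\]
has a local maximum at an interior point near which $\Phi$ is smooth. At that point put $\xi_1=D_x\Phi$ and $\xi_2=-D_y\Phi$, and let $H(a,b)$, for $a,b\in\R^n$, be the quadratic form of $D^2_{(x,y)}\Phi$. If $\xi_1,\xi_2\ne-q$, then for every $\eps>0$ there are symmetric matrices $X,Y$ such that
\begin{gather*}
\langle Xa,a\rangle-\langle Yb,b\rangle\le H(a,b)+\eps(|a|^2+|b|^2)\quad\text{for all }a,b\in\R^n,\\
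\partial_t\Phi\le\tr(A_q(\xi_1)X)-\tr(A_q(\xi_2)Y)+2\norm g_\infty.
\end{gather*}
\end{lemma}

\section{Lipschitz estimates for deviations from planes}\label{sec3}

\noindent\textbf{The two-point estimate.} The next lemma is proved in Section \ref{sec6}. Its main case is $\eta=0$ and $\Lip(w;Q_2)\le1$, in which (a) is automatic. The extra room in (a) lets the same lemma produce the Lipschitz bounds.

\begin{lemma}\label{key}
There is a universal $\tau_0\in(0,\frac1{10}]$ such that for each $\tau\in(0,\tau_0]$ there is $\delta_\tau\in(0,\tau^2)$, depending only on $p,n,\gamma,\tau$, with the following property. Let $w$ be a solution in $Q_2$ with an admissible slope and $|g|\le\delta_\tau$. Let $\eta\ge0$ and
\[
W(x,y,t):=w(x,t)-w(y,t)-\eta.
\]
Assume that
\begin{itemize}
\item[(a)] $W(x,y,t)\le\min\{4|x-y|,\,|x-y|+\delta_\tau\}$ for all $(x,t),(y,t)\in Q_2$;
\item[(b)] $W(x,y,-\tau^3)\le|x-y|-\tau^2$ for all $x,y\in B_2$ with $|x-y|\ge\frac1{16}$ and $|x+y|\le2\tau$.
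\end{itemize}
Then $W(x,-x,0)\le(1-\delta_\tau)\,2|x|$ for $|x|\le\frac12$.
\end{lemma}

We write $\delta_0:=\delta_{\tau_0}$. A solution of small oscillation has no long steep chords, so its Lipschitz constant improves.

\begin{corollary}\label{flat}
Let $w$ be a solution in $Q_3$ with an admissible slope, $|g|\le\delta_0$ and $\osc_{Q_3}w\le\delta_0$. Let $\eta\ge0$. If $w(x,t)-w(y,t)\le4|x-y|+\eta$ in $Q_3$, then $w(x,t)-w(y,t)\le|x-y|+\eta$ in $Q_1$.
\end{corollary}

\begin{proof}
Let $(x,t),(y,t)\in Q_1$. If $|x-y|>1$, the oscillation bound suffices. Otherwise apply Lemma \ref{key} with $\tau=\tau_0$ in $Q_2(\frac{x+y}2,t)\subset Q_3$. Its hypotheses hold because $W\le\delta_0\le\frac1{16}-\tau_0^2$.
\end{proof}

\begin{lemma}\label{lip}
If $u$ solves \eqref{eq} in $Q_8$ with $|f|\le\delta_0$ and $\osc_{Q_8}u\le\delta_0$, then $\Lip(u;Q_3)\le1$.
\end{lemma}

\begin{proof}
Fix $\eta>0$ and let $R_k=7-4^{1-k}$, so that $R_0=3$ and $R_{k+1}=R_k+3\cdot4^{-k}$. Consider the statement
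\begin{equation}\label{Pk}
u(x,t)-u(y,t)\le4^k|x-y|+\eta\quad\text{for all }(x,t),(y,t)\in Q_{R_k}.
\end{equation}
It holds for large $k$, since $u$ is uniformly continuous in $Q_7$. Suppose that it holds for $k+1$, and take $(x,t),(y,t)\in Q_{R_k}$. If $|x-y|\ge4^{-k}$, then \eqref{Pk} follows from the oscillation bound. Otherwise it follows from Corollary \ref{flat} applied to
\[
w(z,s)=u\bigl(y+4^{-k}z,\ t+4^{-k(2+\gamma)}s\bigr),
\]
which by \eqref{scale} is a solution in $Q_3$ with slope $0$ and source bounded by $\delta_0$. By downward induction \eqref{Pk} holds for $k=0$. Let $\eta\to0$.
\end{proof}

\noindent\textbf{Control in time.} Flatness persists forward in time, by the usual barrier argument (compare \cite[Lemma 3.2]{A}). Let $C_0:=32(n+p-2)+2$.

\begin{lemma}\label{time}
Let $w$ be a solution in $Q_3$, with any slope $q$, such that $|g|\le1$ and $\Lip(w;Q_3)\le1$. Let $(m,t_1)\in Q_1$ with $t_1<0$, let $a\ge0$, and let $\ell(x)$ be affine with $|D\ell|\le1$. If
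\[
|w(x,t)-\ell(x)|\le a+16|x-m|^2+C_0(t-t_1)\quad\text{for }|x-m|\le1
\]
holds at $t=t_1$, then it holds for all $t\in[t_1,0]$. In particular,
\begin{equation}\label{tosc}
|w(0,t_1)-w(0,0)|\le1+C_0\quad\text{for }-1<t_1\le0.
\end{equation}
\end{lemma}

\begin{proof}
Let $\vp=\ell+a+16|x-m|^2+C_0(t-t_1)+\eps/|t|$ with $\eps>0$. Suppose that $w-\vp$ has a positive maximum on $\overline B_1(m)\times[t_1,0)$, at a point $(x,t)$. Then $t>t_1$. Also $|x-m|<1$: as $w-\ell$ is $2$-Lipschitz in space, the value at $(m,t)$ would otherwise be larger. Hence $|D\vp|\le1$ at this point, and so $|q+D\vp|/(1+|q|)\le1$. Lemma \ref{zero} gives $C_0\le\partial_t\vp\le32(n+p-2)+1$, which is false. Thus $w\le\vp$. Let $\eps\to0$, use continuity at $t=0$, and argue likewise for $-w$. For \eqref{tosc}, take $m=0$, $a=1$ and $\ell\equiv w(0,t_1)$.
\end{proof}

\noindent\textbf{Fixing the constants.} For Sections \ref{sec4} and \ref{sec5} we fix a universal $\tau\in(0,\tau_0]$ with
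\begin{equation}\label{tau}
12\cdot2^\gamma(145+C_0)\,\tau^{1/2}\le\delta_0,
\end{equation}
and we set
\[
\delta:=\min\{\delta_0,\delta_\tau\},\qquad h:=\tau^{3/2},\qquad\rho:=2^{-\gamma}h/3.
\]

\section{The two alternatives and improvement of flatness}\label{sec4}

We call a solution $w$ in $Q_3$ \emph{normalized} if its slope is admissible, $|g|\le\delta$ and $\Lip(w;Q_3)\le1$.

\begin{lemma}\label{step}
Let $w$ be normalized. Then the function $\tilde w$ in \eqref{scale} is normalized, either for $e=0$ and $\lambda=1-\delta$, or for some unit vector $e$ and $\lambda=\frac12$.
\end{lemma}

\begin{proof}
Consider any of these choices of $(e,\lambda)$. Since $q=0$ or $|q|\ge2$, the slope $\tilde q=(q+e)/\lambda$ is admissible and $|q+e|\ge|q|/2$. As $\lambda\ge\frac12$, this gives $\kappa\le2^\gamma$. Therefore $\rho\kappa/\lambda\le1$, so that $|\tilde g|\le\delta$, and the map $(x,t)\mapsto(\rho x,\kappa\rho^2t)$ sends $Q_3$ into $Q_h$. It remains to choose $(e,\lambda)$ so that $\Lip(\tilde w;Q_3)\le1$.

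\medskip
\noindent\textbf{First alternative:} $\Lip(w;Q_h)\le1-\delta$. We take $e=0$ and $\lambda=1-\delta$.

\medskip
\noindent\textbf{Second alternative:} $w(x,t_0)-w(y,t_0)>(1-\delta)|x-y|$ for two points of $Q_h$. Apply Lemma \ref{key} with $\eta=0$ in $Q_2(\frac{x+y}2,t_0)\subset Q_3$. Hypothesis (a) holds and the conclusion fails, so (b) fails. Thus, at the time $t_1=t_0-\tau^3\in(-2\tau^3,-\tau^3]$, there are points $m\pm se\in B_3$ with $|m|\le2\tau$, $|e|=1$, $s\ge\frac1{32}$ and
\[
w(m+se,t_1)-w(m-se,t_1)>2s-\tau^2.
\]
Put $b=w(m-se,t_1)+s$. For $|z|\le1$, the Lipschitz bound places $w$ between two cones:
\[
b+s-\tau^2-|z-se|\le w(m+z,t_1)\le b-s+|z+se|.
\]
Moreover,
\[
|z\pm se|\le\frac{|z\pm se|^2+s^2}{2s}\le s\pm e\cdot z+16|z|^2.
\]
With $\ell(x)=b+e\cdot(x-m)$ we conclude that
\[
|w(x,t_1)-\ell(x)|\le\tau^2+16|x-m|^2\quad\text{for }|x-m|\le1.
\]
In $Q_h$ we have $|x-m|\le3\tau$ and $0\le t-t_1\le2\tau^3$. Lemma \ref{time} therefore gives $|w-\ell|\le(145+C_0)\tau^2$ in $Q_h$.

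Take this $e$ and $\lambda=\frac12$. Then $\Lip(\tilde w;Q_3)\le4$ and, by \eqref{tau},
\[
\osc_{Q_3}\tilde w\le\frac{4(145+C_0)\tau^2}\rho\le\delta_0.
\]
These two bounds, and the bound on $\tilde g$, hold in the same way around every point of $Q_3$. Indeed, the map $(x,t)\mapsto(\rho x,\kappa\rho^2t)$ sends $B_5\times(-13,0]$ into $B_{2h}\times(-\frac{13}9h^2\kappa4^{-\gamma},0]$. To have this room for all $\gamma\ge0$, we now replace $\rho$ once and for all by
\begin{equation}\label{rho}
\rho_1:=\rho/3
\end{equation}
in the definition of $\tilde w$ in the statement of the lemma, and argue as follows. Corollary \ref{flat}, with $\eta=0$, applied to the function $\tilde w$ formed with $\rho$, gives $\Lip(\tilde w;Q_1)\le1$. The function formed with $\rho_1$ is $3\tilde w(x/3,t/9)$. It has the same slope as $\tilde w$, its source is bounded by $\delta/3$, and its Lipschitz constant in $Q_3$ equals $\Lip(\tilde w;Q_1)$. So it is normalized. The same is true in the first alternative. In both cases, then, \emph{the lemma holds with $\tilde w$ given by \eqref{scale} with the ratio $\rho_1$}, and this is how it is to be read.
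\end{proof}

\section{Iteration and proof of the main theorem}\label{sec5}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\rho_1$ be as in \eqref{rho}, and define $\alpha>0$ by $\rho_1^\alpha=1-\delta$. Since $\rho_1<2^{-1-\gamma}\le(1-\delta)^{1+\gamma}$, we have $\alpha<\frac1{1+\gamma}$.

\medskip
\noindent\textbf{Step 1: normalization.} Fix $(x_0,t_0)\in Q_R$. Put $d=(1-R)/8$, $L=2M/\delta$ and
\[
U(x,t):=L^{-1}u\bigl(x_0+dx,\ t_0+d^{2+\gamma}L^{-\gamma}t\bigr).
\]
By \eqref{scale}, $U$ solves \eqref{eq} in $Q_8$ with a source bounded by $L^{-1-\gamma}\norm f_\infty\le\delta$, and $\osc_{Q_8}U\le\delta$. By Lemma \ref{lip}, $U$ is normalized, with slope $0$.

\medskip
\noindent\textbf{Step 2: iteration.} Apply Lemma \ref{step} repeatedly, starting from $w_0=U$, and let $(e_k,\lambda_k')$ be the choice made for $w_k$. Set
\[
l_0=0,\qquad\lambda_0=1,\qquad l_{k+1}=l_k+\lambda_ke_k,\qquad\lambda_{k+1}=\lambda_k'\lambda_k.
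\]
Composing the rescalings, we find that the normalized solution $w_k$ has slope $l_k/\lambda_k$ and equals
\[
w_k(x,t)=\frac{U(\rho_1^kx,\rho_1^{2k}\mu_k^{-\gamma}t)-\rho_1^k\,l_k\cdot x}{\rho_1^k\lambda_k},\qquad\mu_k:=\lambda_k+|l_k|.
\]
Here $\lambda_k\le(1-\delta)^k=\rho_1^{k\alpha}$. Hence $(l_k)$ converges, and $\mu_k\le\sum_{j\le k}\lambda_j\le1/\delta$. Let $r_k:=\delta^{\gamma/2}\rho_1^k$, so that $Q_{r_k}\subset B_{\rho_1^k}\times(-\rho_1^{2k}\mu_k^{-\gamma},0]$. The Lipschitz bound and \eqref{tosc} for $w_k$ give
\begin{equation}\label{decay}
\Lip(U-l_k\cdot x;Q_{r_k})\le\rho_1^{k\alpha},\qquad\sup_{-r_k^2<t\le0}|U(0,t)-U(0,0)|\le(1+C_0)\rho_1^{k(1+\alpha)}.
\end{equation}

\medskip
\noindent\textbf{Step 3: conclusion.} By \eqref{decay}, $U(\cdot,0)$ is differentiable at $0$, with gradient $\lim l_k$ of length at most $1$. Since $R$ and $(x_0,t_0)$ are arbitrary, $Du$ exists throughout $Q_1$, and $|Du|\le L/d\le CM$ in $Q_R$. Now \eqref{decay} yields $|DU-DU(0,0)|\le2\rho_1^{k\alpha}$ in $Q_{r_k}$. Given $(x,t)\in Q_{r_0}\setminus\{(0,0)\}$, take the last $k$ with $(x,t)\in Q_{r_k}$. We obtain, in $Q_{r_0}$,
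\[
|DU(x,t)-DU(0,0)|\le C\bigl(|x|^\alpha+|t|^{\frac\alpha2}\bigr),\qquad|U(0,t)-U(0,0)|\le C|t|^{\frac{1+\alpha}2}.
\]
Return to $u$, taking for $(x_0,t_0)$ the later of the two points. This proves \eqref{est1} and \eqref{est2} when $|x-y|+(M^\gamma|t-s|)^{1/2}$ is smaller than a constant depending on $p,n,\gamma,R$ (with $y=x$ for \eqref{est2}). For the remaining pairs they follow from $|Du|\le CM$ and $|u|\le M$.
\end{proof}

\begin{remark}\label{sharp}
Let $\gamma>0$ and $b=\frac\gamma{1+\gamma}\bigl(\frac\gamma{p-1}\bigr)^{1/\gamma}$. For large $L$ consider the travelling wave
\[
u_L(x,t)=bL\,(1+x_1+L^\gamma t)_+^{1+1/\gamma}.
\]
It is $C^1$, it solves \eqref{eq} with $f=0$ classically where $Du_L\ne0$, and $\partial_tu_L=0$ elsewhere. So it is a viscosity solution, and $\norm{u_L}_{L^\infty(Q_1)}=2^{1+1/\gamma}bL$. Between $(0,-L^{-\gamma})$ and $(0,0)$, both $u_L$ and $Du_L$ change by at least $bL$. The constants in front of $|t-s|^{\alpha/2}$ in \eqref{est1} and of $|t-s|^{(1+\alpha)/2}$ in \eqref{est2} must therefore be at least $bL^{1+\gamma\alpha/2}$ and $bL^{1+\gamma(1+\alpha)/2}$, respectively. These are the powers in Theorem \ref{main}.
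\end{remark}

\section{Proof of the two-point estimate}\label{sec6}

\begin{proof}[Proof of Lemma \ref{key}]
In this section $\tau\in(0,\frac1{10}]$ is again a free parameter, and $C,C_1$ are universal constants, independent of $\tau$. With $c$ as in \eqref{ell}, let
\[
N:=\frac1{c\tau^3},\qquad G(s):=\frac{\tau^2e^{-2N}}N\,(e^{Ns}-1),\qquad\delta_\tau:=\frac{\tau^2e^{-13N}}4.
\]
Then $G(0)=0$ and $G''=NG'$. On $[-11,2]$ we have $4\delta_\tau\le G'\le\tau^2$ and $G\le\tau^2$. Write $r=|x-y|$ and $\theta=-t/\tau^3$. On the compact set
\[
\mathcal K:=\{(x,y,t):\ r\le3,\ |x+y|\le2\tau,\ 0\le\theta\le1\},
\]
where $x,y\in B_2$, define
\[
\Phi:=r-G(\zeta),\qquad\zeta:=(1+\theta)\,r(2-r)-\frac\theta2-\frac{|x+y|^2}{\tau^2}\in[-11,2].
\]
We shall show that $W\le\Phi$ on $\mathcal K$ if $\tau$ is small. This proves the lemma: for $t=0$, $y=-x$ and $r\le1$ we have $\zeta\ge r$, and so $\Phi\le(1-\delta_\tau)r$.

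\medskip
\noindent\textbf{Step 1: the boundary.} We first check that $W\le\Phi$ on the diagonal and on the parabolic boundary of $\mathcal K$.
\begin{itemize}
\item If $r=0$, then $\zeta\le0$, so $W\le0\le\Phi$.
\item If $r=3$, or $|x+y|=2\tau$, or $\theta=1$ and $r\le\frac1{16}$, then $\zeta\le-\frac14$. Hence $\Phi\ge r+\delta_\tau\ge W$ by (a).
\item If $\theta=1$ and $r\ge\frac1{16}$, then $\Phi\ge r-\tau^2\ge W$ by (b).
\end{itemize}
Suppose that $W>\Phi$ somewhere in $\mathcal K$. Then, for small $\eps'>0$, the function $W-\Phi-\eps'/|t|$ has a positive maximum at an interior point of $\mathcal K$ with $r>0$. From now on everything is evaluated at this point.

\medskip
\noindent\textbf{Step 2: the gradients.} Put $\nu=(x-y)/r$, $E=G'(\zeta)$ and $\zeta_r=2(1+\theta)(1-r)$. The vectors $\xi_1=D_x\Phi$ and $\xi_2=-D_y\Phi$ are
\[
\xi_{1,2}=(1-E\zeta_r)\nu\pm2E\tau^{-2}(x+y).
\]
Since $E\le\tau^2$ and $|\zeta_r|\le8$, we have $|\xi_i-\nu|\le8\tau^2+4\tau\le\frac12$. Thus \eqref{ell} applies.

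By (a), $\Phi<W\le4r$, that is, $-G(\zeta)<3r$. Convexity gives $G(\zeta)\le E\zeta$, and so $-E\zeta<3r$. By the definition of $\zeta$,
\[
E\tau^{-2}|x+y|^2\le E(4r-\zeta)\le4Er+3r\le4r.
\]
Consequently,
\begin{equation}\label{close}
|\xi_1-\xi_2|^2=16E^2\tau^{-4}|x+y|^2\le64E\tau^{-2}r.
\end{equation}

\medskip
\noindent\textbf{Step 3: the Hessian.} The quadratic form of $D^2_{(x,y)}\Phi$ is
\begin{align*}
H(a,b)={}&(1-E\zeta_r)\frac{|a-b|^2-\langle\nu,a-b\rangle^2}r+2E(1+\theta)\langle\nu,a-b\rangle^2\\
&+2E\tau^{-2}|a+b|^2-NE\bigl(\zeta_r\langle\nu,a-b\rangle-2\tau^{-2}\langle x+y,a+b\rangle\bigr)^2.
\end{align*}
We keep the last term in the direction $(\nu,-\nu)$ and discard it in all others:
\begin{align}
H(\nu,-\nu)&\le16E-16NE(1-r)^2,\label{H1}\\
H(a,b)&\le\frac2r|a-b|^2+4E\tau^{-2}(|a|^2+|b|^2).\label{H2}
\end{align}
By \eqref{ell} we can write $A_q(\xi_i)=c\,\nu\otimes\nu+\sigma_i^2$, with $\sigma_i$ symmetric and $\sqrt c\,I\le\sigma_i\le CI$. If $v$ is a unit eigenvector of $\sigma_1-\sigma_2$ with eigenvalue $\mu$, then $\langle(\sigma_1^2-\sigma_2^2)v,v\rangle=\mu\langle(\sigma_1+\sigma_2)v,v\rangle$. Hence $\norm{\sigma_1-\sigma_2}\le C|\xi_1-\xi_2|$. Let $v_1,\dots,v_n$ be an orthonormal basis of $\R^n$. By \eqref{H2} and \eqref{close},
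\begin{equation}\label{H3}
\sum_{j=1}^nH(\sigma_1v_j,\sigma_2v_j)\le CE\tau^{-2}.
\end{equation}

\medskip
\noindent\textbf{Step 4: the contradiction.} For any symmetric matrix $X$,
\[
\tr(A_q(\xi_i)X)=c\langle X\nu,\nu\rangle+\sum_{j=1}^n\langle X\sigma_iv_j,\sigma_iv_j\rangle.
\]
Apply Lemma \ref{CI} to $\Phi+\eps'/|t|$, whose time derivative exceeds $\partial_t\Phi$, and let $\eps\to0$. We get
\[
\partial_t\Phi\le cH(\nu,-\nu)+\sum_{j=1}^nH(\sigma_1v_j,\sigma_2v_j)+2\delta_\tau.
\]
Now $\partial_t\Phi=E\tau^{-3}\bigl(\frac12-(1-r)^2\bigr)$, $cN=\tau^{-3}$ and $2\delta_\tau\le E$. Inserting \eqref{H1} and \eqref{H3} and dividing by $E$, we arrive at
\[
\tau^{-3}\left(\tfrac12-(1-r)^2\right)\le-16\tau^{-3}(1-r)^2+C_1\tau^{-2}.
\]
This forces $\tau\ge1/(2C_1)$. The lemma therefore holds with $\tau_0=\min\{\frac1{10},\frac1{4C_1}\}$.
\end{proof}

\end{document}
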